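\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
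\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On Cohen--Macaulay rings of paramodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 13H10, 14G35}
\keywords{Paramodular forms, Gorenstein rings, groups of genus zero}

\begin{abstract}
We classify the paramodular groups of degree two and their Atkin--Lehner extensions whose rings of modular forms are Cohen--Macaulay. There are $99$ such groups, and all of their rings are Gorenstein. The Fricke-invariant ring of prime level $p$ is among them exactly when $p$ divides the order of the Monster.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles Eichler's problem on the Cohen--Macaulay property for paramodular forms of degree two. Let $K(N)$ be the paramodular group of level $N$ and let $\Ex(N)$ be the group of exact divisors of $N$, with product $Q*Q'=QQ'/(Q,Q')^2$. For a subgroup $W\le\Ex(N)$ we write $K(N)+W$ and $\Gamma_0(N)+W$ for the extensions of $K(N)$ and $\Gamma_0(N)$ by the Atkin--Lehner involutions indexed by $W$. The rings in question are
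$$M_*(\Gamma)=\bigoplus_{k=0}^\infty M_k(\Gamma),\qquad \Gamma=K(N)+W,$$
where $M_k(\Gamma)$ is the space of modular forms of weight $k$ and trivial character. We prove the following.

\begin{theorem}\label{th:main1}
The ring $M_*(K(N)+W)$ is Cohen--Macaulay if and only if
\begin{itemize}
\item[(A)] the group $\Gamma_0(N)+W$ has genus zero, and
\item[(B)] $W$ and $N$ together generate $\Ex(N)$.
\end{itemize}
In this case the ring is Gorenstein. There are exactly $99$ such pairs $(N,W)$.
\end{theorem}

The two most studied cases are $K(N)$ itself and its Fricke extension $K^+(N)=K(N)+\{1,N\}$.

\begin{corollary}\label{cor:main}
The ring $M_*(K(N))$ is Cohen--Macaulay, or equivalently Gorenstein, if and only if
$$N\in\{1,2,3,4,5,7,8,9,13,16,25\}.$$
The ring $M_*(K^+(N))$ has these properties if and only if $N$ is a prime dividing the order of the Monster or $N\in\{1,4,8,9,16,25,27,32,49\}$.
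\end{corollary}

Condition (A) is of a local nature:

\begin{theorem}\label{th:main2}
The Satake compactification of $(K(N)+W)\backslash\HH_2$ is a Cohen--Macaulay variety if and only if $\Gamma_0(N)+W$ has genus zero.
\end{theorem}

Condition (B) is global. For $24$ groups, including $K(6)$, $K(10)$, $K(12)$ and $K(18)$, the variety is Cohen--Macaulay but the ring is not.

A ring of modular forms is Cohen--Macaulay when it is a finite free module over a polynomial subring, and the question of when this happens goes back to Eichler \cite{Ei}. Negative answers for large classes of groups were given by Freitag \cite{Fr} and Tsuyumine \cite{Ts}. For paramodular groups, the positive answers known to us come from explicit structure theorems. These are available for $N\le5$ and $N=7$ through the work of Igusa \cite{Ig}, Ibukiyama--Onodera \cite{IO}, Dern \cite{De}, Ibukiyama--Poor--Yuen \cite{IPY} and Williams \cite{Wi}. Beyond these levels there is evidence from dimension formulas. The two sets of primes in Corollary \ref{cor:main} first appeared, as far as we know, in Ibukiyama's list of small prime levels with palindromic Hilbert series \cite{Ib22}; see also \cite{RSY}. By Stanley's theorem \cite{St}, such a series implies that the ring is Gorenstein provided that it is already known to be Cohen--Macaulay.

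Our proof uses neither generators nor Hilbert series. The main difficulty is the coherent cohomology in weights $1$ and $2$, where Kodaira-type vanishing theorems do not apply. We show that (B) allows these classes to be represented by square-integrable harmonic forms, and that (A) rules out such forms. This last step uses Arthur's classification for $\mathrm{SO}_5$ \cite{Ar}, whose remaining hypotheses are supplied by the preprints \cite{AGIKMS,HD}, and the published computations of paramodular forms of weight two in \cite{BPY,PSY,PY15}. Theorem \ref{th:main2} and the necessity of (A) and (B) are independent of these inputs.

The paper is organized as follows. In \S\ref{sec:pre} we describe the cusps and restate the problem in terms of cohomology. Theorem \ref{th:main2} is proved in \S\ref{sec:cusps}. In \S\ref{sec:two} we explain the role of condition (B), and \S\ref{sec:small} treats the weights $1$, $2$ and $3$. In \S\ref{sec:class} we prove Theorem \ref{th:main1} and list the groups.

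\section{Preliminaries}\label{sec:pre}

Let $V=\QQ^4$, with symplectic basis $e_1,e_2,f_1,f_2$. The group $K(N)\le\Sp_4(\QQ)$ is the stabilizer of
$$\Lambda=\ZZ e_1+\ZZ e_2+\ZZ f_1+N\ZZ f_2.$$
Let $\Lambda^*$ be the dual lattice. Then $\Gamma=K(N)+W$ consists of the matrices $g/\sqrt Q$, where $g$ is a rational similitude with multiplier $Q\in W$ and $g\Lambda=\Lambda\cap Q\Lambda^*$. We put $K^*(N)=K(N)+\Ex(N)$. Points of the Siegel half-space $\HH_2$ are written
$$Z=\begin{pmatrix}\tau&z\\ z&w\end{pmatrix},\qquad Y=\im Z.$$
One-dimensional cusps correspond to lines in $V$, and zero-dimensional cusps to Lagrangian planes. The standard ones are $\QQ e_2$, where $w\to i\infty$, and $P_0=\QQ e_1+\QQ e_2$.

If a line $\ell$ is spanned by a primitive vector $v\in\Lambda$, its \emph{divisor} $d(\ell)\mid N$ is defined by $\langle v,\Lambda\rangle=d(\ell)\ZZ$. Equivalently, $d(\ell)=[\ell\cap\Lambda^*:\ell\cap\Lambda]$. The divisor classifies lines modulo $K(N)$ \cite[Theorem 1.2]{PY13}. At a prime $p\mid Q$, a similitude $g$ as above carries the pair $\Lambda_p\subset\Lambda_p^*$ to $N\Lambda_p^*\subset\Lambda_p$, so it replaces the $p$-part of $d$ by that of $N/d$. Hence
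$$t(\ell)=\gcd\big(d(\ell),N/d(\ell)\big)$$
classifies lines modulo $K^*(N)$.

\begin{lemma}\label{lem:lines}
Let $\ell$ be a line of divisor $d$.
\begin{itemize}
\item[(i)] There is a Lagrangian plane $P\supset\ell$ such that $t(\ell)\mid t(\ell')$ for all lines $\ell'\subset P$.
\item[(ii)] There is a nondegenerate plane $A\supset\ell$ such that $d(\ell')\mid d$ for all lines $\ell'\subset A$, and $N/d(\ell')\mid d$ for all lines $\ell'\subset A^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\ell$ is spanned by $v=de_1+e_2$. Let $P$ be spanned by $v$ and $v'=(N/d)f_1-Nf_2$. For coprime integers $x,y$ the vector $xv+yv'$ is primitive of divisor $\gcd(xd,yN/d)$. This is a multiple of $t(\ell)$ and divides $N/t(\ell)$.

(ii) Let $v$ generate $\ell\cap\Lambda$ and choose $v'\in\Lambda$ with $\langle v,v'\rangle=d$. Let $A$ be their span. Then $v,v'$ is a basis of $A\cap\Lambda$, which gives the first claim. The orthogonal projection of $\Lambda$ to $A^\perp$ has Pfaffian $N/d$. Its dual lattice $A^\perp\cap\Lambda^*$ therefore has Pfaffian $d$ for the form $N\langle\,,\rangle$. The second claim follows because $\ell'$ has divisor $N/d(\ell')$ in the lattice $(\Lambda^*,N\langle\,,\rangle)$.
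\end{proof}

We denote the Atkin--Lehner involutions on elliptic modular forms by $w_Q$.

\begin{lemma}\label{lem:old}
Suppose that a newform $h$ of weight two and level $M\mid N$ is fixed by $w_Q$ for every $Q\in W$ coprime to $N/M$. Then $\Gamma_0(N)+W$ has positive genus.
\end{lemma}

\begin{proof}
The eigenvalues of $h$ define a character of the group of exact divisors of $N$ coprime to $N/M$. By assumption it extends to a character of $\Ex(N)$ that is trivial on $W$. The span of the forms $h(\delta\tau)$, $\delta\mid N/M$, is a tensor product over the primes $p\mid N/M$, and both eigenvalues of the involution at $p$ occur in the factor at $p$. So every extension of the character occurs in this span.
\end{proof}

For a Lagrangian plane $P$, let $\Delta_P\le\mathrm{PGL}(P)$ be the image of its stabilizer in $\Gamma$, and let $\Delta_P^+$ be the subgroup of positive determinant.

\begin{lemma}\label{lem:planes}
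\begin{itemize}
\item[(i)] In a suitable basis, $\Delta_{P_0}$ is generated by $\Gamma_0(N)+W$ and $\diag(1,-1)$.
\item[(ii)] If {\rm(A)} holds then $\Delta_P^+$ has genus zero for every $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $u_1,u_2,v_1,v_2$ of $\Lambda$ with $u_1,u_2\in P$ and $(\langle u_i,v_j\rangle)=\diag(f,fn)$. Then $N=f^2n$. After adding a multiple of $u_1$ to $v_2$, we may assume that $\langle v_1,v_2\rangle$ is divisible by every divisor of $N$ coprime to $f$. Define $\iota:P\to V$ by $\iota u_1=-v_2/n$ and $\iota u_2=v_1$. Then $\langle x,\iota y\rangle=f\det(x,y)$ and
$$\Lambda=L\oplus\iota L',\qquad L=\ZZ u_2+\ZZ u_1,\quad L'=\ZZ u_2+n\ZZ u_1.$$
For $\gamma\in\GL(P)$, the map $\tilde\gamma=\gamma\oplus\iota\gamma\iota^{-1}$ is a similitude with multiplier $\det\gamma$. We use the basis $u_2,u_1$ of $P$. If $\gamma\in\Gamma_0(n)$ then $\tilde\gamma\in K(N)$. If $\gamma$ is an Atkin--Lehner matrix of level $n$ and determinant $Q$ coprime to $f$, then $\tilde\gamma\Lambda$ has basis $Qu_1,u_2,Qv_1,v_2$ and so equals $\Lambda\cap Q\Lambda^*$. Therefore
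$$\Delta_P^+\supseteq\Gamma_0(n)+W',\qquad W'=\{Q\in W:(Q,f)=1\}.$$

(i) For $P_0$ we take the basis $e_1,e_2,f_1,Nf_2$, so $f=1$. The stabilizer of $P_0$ in $K(N)$ contains $\diag(1,-1,1,-1)$ and preserves both $L=P_0\cap\Lambda$ and $L'=P_0\cap N\Lambda^*$. Every coset of $K(N)$ in $\Gamma$ contains one of the elements $\tilde\gamma/\sqrt Q$, and the claim follows.

(ii) Suppose that $\Gamma_0(n)+W'$ has positive genus. Then it fixes a nonzero form in the oldspace of some newform $h$ of weight two and level $M\mid n$. Every $Q\in W$ coprime to $N/M$ lies in $W'$ and acts on this oldspace by its eigenvalue on $h$. So Lemma \ref{lem:old} contradicts (A).
\end{proof}

In the case $P=P_0$ we denote the element $\tilde\gamma/\sqrt Q\in K^*(N)$ by $\mu_Q$. It acts linearly on $Z$, with automorphy factor $1$.

Fix a neat congruence subgroup $\Gamma'\le K(N)$ that is normal in $K^*(N)$. Let $X$ be the Satake compactification of $\Gamma'\backslash\HH_2$, with reduced boundary $\partial X$, and let $\cL$ be the ample line bundle of modular forms of weight one. Let $\sigma:X\to\cA=X/\Gamma$ be the quotient map. We set
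$$\cL_k=(\sigma_*\cL^k)^\Gamma,\qquad H^i(k)=H^i(X,\cL^k)^\Gamma=H^i(\cA,\cL_k).$$

\begin{lemma}\label{lem:crit}
Let $R=M_*(\Gamma)$.
\begin{itemize}
\item[(i)] $R$ is Cohen--Macaulay if and only if $H^1(k)=H^2(k)=0$ for all $k\in\ZZ$. It is then Gorenstein, with canonical module $R(3)$.
\item[(ii)] If $H^1(k)=H^2(k)=0$ for $k\ll0$, then all $\cL_k$ are Cohen--Macaulay sheaves, and $H^2(k)$ is dual to $H^1(3-k)$ for every $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The variety $X$ is normal and $\partial X$ has codimension two, so the dualizing sheaf of $X$ is $\cL^3$, equivariantly for $\Gamma$.

(i) The ring $R$ is normal of dimension four. It is the ring of invariants in the section ring of $\cL$, so $H_{\mathfrak m}^{i+1}(R)=\bigoplus_kH^i(k)$ for $i\ge1$. This gives the criterion. Since $H^3(k)$ is dual to $M_{3-k}(\Gamma)$, the graded dual of $H^4_{\mathfrak m}(R)$ is $R(3)$.

(ii) For sufficiently divisible $m$, the sheaf $\cL_m$ is an ample line bundle and $\cL_{k+m}=\cL_k\otimes\cL_m$. The first claim is therefore Serre's cohomological criterion for depth. Duality for the finite map $\sigma$ gives $\mathcal Hom(\cL_k,\omega_{\cA})=\cL_{3-k}$, and the second claim is Serre duality for maximal Cohen--Macaulay sheaves.
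\end{proof}

\section{The zero-dimensional cusps}\label{sec:cusps}

In this section we compute $H^2(k)$ for $k\ll0$. The answer is analogous to the description of the depth at a Hilbert modular cusp by the cohomology of its unit group \cite{Fr,FK}.

Choose a smooth projective toroidal compactification $\varrho:\tX\to X$ that is equivariant for $K^*(N)$ and has simple normal crossings boundary $D$ \cite{AMRT}. After subdividing, we may assume that no cone of the fan has two rays of rank one. Write $\cL$ also for $\varrho^*\cL$. Then $K_{\tX}=\cL^3(-D)$, so the Grauert--Riemenschneider theorem gives
\begin{equation}\label{eq:GR}
R^i\varrho_*\cO(-D)=0\qquad(i>0).
\end{equation}

Let $\nu:C\to\partial X$ be the normalization. It is a disjoint union of compact modular curves, with set of cusps $\Sigma$. We have $D=D_0+D_1$, where $D_0$ is the reduced preimage of the zero-dimensional cusps and $D_1$ is a disjoint union of smooth surfaces, fibered over $C$ with connected fibers. The curve $E=D_0\cap D_1$ is the reduced preimage of $\Sigma$ in $D_1$. We apply $\varrho_*$ to
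\begin{equation}\label{eq:MV}
0\longrightarrow\cO_D\longrightarrow\cO_{D_0}\oplus\cO_{D_1}\longrightarrow\cO_E\longrightarrow0.
\end{equation}
The map $\varrho_*\cO_{D_1}\to\varrho_*\cO_E$ is the surjection $\nu_*\cO_C\to\nu_*\cO_\Sigma$. Moreover $\varrho_*\cO_D=\cO_{\partial X}$ by \eqref{eq:GR}. We obtain the exact sequence
\begin{equation}\label{eq:boundary}
0\longrightarrow\nu_*\cO_C(-\Sigma)\longrightarrow\cO_{\partial X}\longrightarrow\bigoplus_x\CC_x\longrightarrow0,
\end{equation}
where $x$ runs through the zero-dimensional cusps of $X$.

If $x$ corresponds to the plane $P$, let $S_x$ be the compact modular curve defined by the image in $\SL(P)$ of the stabilizer of $P$ in $\Gamma'$.

\begin{proposition}\label{prop:local}
We have $H^1(X,\cL^k)=0$ for $k<0$. For $k\ll0$ there is a $\Gamma$-equivariant isomorphism
$$H^2(X,\cL^k)\cong\bigoplus_xH^1(S_x,\CC)\otimes\cL^k|_x.$$
\end{proposition}

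\begin{proof}
For $k<0$ the groups $H^1(\tX,\cL^k)$ and $H^2(\tX,\cL^k)$ vanish by the Kawamata--Viehweg theorem. The Leray spectral sequence gives the first claim and, together with \eqref{eq:GR},
$$H^2(X,\cL^k)\cong H^0(X,R^1\varrho_*\cO_D\otimes\cL^k).$$
The sheaf $R^1\varrho_*\cO_D$ is supported on a curve. For $k\ll0$, only its maximal subsheaf $\mathcal T$ of finite support contributes sections. By \eqref{eq:MV},
$$R^1\varrho_*\cO_D=\ker\big(R^1\varrho_*\cO_{D_0}\oplus R^1\varrho_*\cO_{D_1}\longrightarrow R^1\varrho_*\cO_E\big).$$
The first direct image of $\cO_{D_1}$ on $C$ is locally free, as for any fibration of a smooth complex surface over a curve. Therefore
$$H^0(\mathcal T)=\ker\big(H^1(D_0,\cO)\longrightarrow H^1(E,\cO)\big).$$
All closed strata of $D_0$ and $E$ are complete toric varieties. So these two groups are canonically the first cohomology groups of the dual complexes.

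The fan at $x$ defines a triangulation of $S_x$ in which the cusps are vertices, no two of them adjacent. Over $x$, the dual complex of $D_0$ is the complement of the open stars of the cusps, and that of $E$ is the union of their links. The stars are discs, so the kernel is $H^1(S_x,\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
The stabilizer of $P$ in $\Gamma$ acts on $\cL|_x$ by the sign of the determinant on $P$. If (A) holds, then Lemma \ref{lem:planes} (ii) and Proposition \ref{prop:local} give
\begin{equation}\label{eq:neg}
H^1(k)=H^2(k)=0\qquad(k\ll0),
\end{equation}
and $\cA$ is Cohen--Macaulay by Lemma \ref{lem:crit} (ii).

Suppose that $\Gamma_0(N)+W$ has genus $g>0$. By Lemma \ref{lem:planes} (i), the contribution of $P_0$ to $H^2(k)$ for even $k\ll0$ is the subspace of $H^1(X_0(N)/W,\CC)$ fixed by an antiholomorphic involution. It has dimension $g$. Thus arbitrarily negative powers of an ample line bundle on $\cA$ have nonzero $H^2$, and $\cA$ is not Cohen--Macaulay.
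\end{proof}

\section{Boundary classes of weight two}\label{sec:two}

\begin{proposition}\label{prop:boundary}
The restriction $H^1(k)\to H^1(\partial X,\cL^k)$ is zero for $k\ge3$. If {\rm(B)} holds then it is also zero for $k=2$.
\end{proposition}

\begin{proof}
On $C$ we have $\cL^2(-\Sigma)\cong K_C$. For $k\ge3$ the target therefore vanishes by \eqref{eq:boundary}. For $k=2$ it is the cokernel of the map
$$\res:\bigoplus_x\cL^2|_x\longrightarrow H^1(C,K_C)=\bigoplus_{\ell\bmod\Gamma'}\CC$$
that sums the residues on each component of $C$.

Rational symplectic coordinates trivialize $\cL^2|_x$ and identify $\cL^2(-\Sigma)$ with $K_C$ by $h\mapsto h\,d\tau$. Since the weight is even, a change of coordinates multiplies these identifications by positive constants. We scale them so that the finite group $K^*(N)/\Gamma'$ acts on both sides by permutation matrices. Up to a common constant, the entry of $\res$ at $(\ell,x)$ is positive if the curve of $\ell$ passes through $x$, and zero otherwise.

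Let $\alpha\in H^1(2)$. By (B), we may assume that $\alpha$ is invariant under $K^*(N)$ or that $\mu_N^*\alpha=-\alpha$. Represent $\alpha|_{\partial X}$ by a vector $(r_\ell)$ with the same symmetries as $\alpha$. In particular $r_\ell=r(d(\ell))$ depends only on the divisor.

\smallskip

(i) Suppose that $\alpha$ is invariant under $K^*(N)$. Then $r_\ell$ depends only on $t(\ell)$. For $s^2\mid N$, let $c_s$ be the indicator function of the cusps whose plane $P$ satisfies $\gcd\{t(\ell'):\ell'\subset P\}=s$. The entry $\res(c_s)_\ell$ depends only on $t(\ell)$ and vanishes unless $s\mid t(\ell)$. It is nonzero for $s=t(\ell)$ by Lemma \ref{lem:lines} (i). By triangularity, $(r_\ell)$ lies in the image of $\res$.

\smallskip

(ii) Suppose that $\mu_N^*\alpha=-\alpha$, so $r(N/d)=-r(d)$. Fix $d\mid N$ and choose $A$ as in Lemma \ref{lem:lines} (ii). For suitable $M$, the splitting $V=A\oplus A^\perp$ gives a morphism
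$$S=X(M)\times X(M)\longrightarrow X$$
under which $\cL$ pulls back to the bundle of weight $(1,1)$. The horizontal boundary curves of $S$ cover the curves of the lines in $A$, and the vertical ones cover those of the lines in $A^\perp$. The pullback of $\alpha$ to $\partial S$ is represented by a vector $r'$ whose entries are positive multiples of the corresponding $r_\ell$.

The K\"unneth formula gives $H^1(S,\cL^2)=0$, so $r'$ lies in the image of the residue map of $\partial S$. Each corner of $\partial S$ contributes the same residue to one horizontal and one vertical curve. Hence the horizontal and the vertical entries of $r'$ have the same sum. By the choice of $A$, this is a relation
$$\sum_{\delta\mid d}a_\delta\,r(\delta)=\sum_{\delta\mid d}b_\delta\,r(N/\delta),\qquad a_\delta,b_\delta\ge0,\quad a_d>0.$$
So $\sum_{\delta\mid d}(a_\delta+b_\delta)r(\delta)=0$, and $r(d)=0$ by induction on $d$.
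\end{proof}

To show that (B) is necessary, we construct an analogue of the meromorphic Siegel modular form $\chi_{12}/\chi_{10}$ and compute its constant term in several ways.

\begin{proposition}\label{prop:B}
If $M_*(\Gamma)$ is Cohen--Macaulay then {\rm(B)} holds.
\end{proposition}

\begin{proof}
For $\gamma\in K^*(N)$, let $\lambda_\gamma=z|_{-1}\gamma$ be the transform of the coordinate $z$ in weight $-1$. It has the form
$$\lambda_\gamma(Z)=a\det Z+\tr(TZ)+b,\qquad\det T-ab=-\tfrac14,$$
where $(a,T,b)$ lies in a fixed rational lattice. The zero sets of these functions form a locally finite family of divisors. Completing the square shows that on such a zero set
\begin{equation}\label{eq:bounds}
4a^2\det Y\le1,\qquad4|a\tau+T_{22}|^2\det Y\le(\im\tau)^2.
\end{equation}

We prescribe the principal parts $\lambda_\gamma^{-2}$, $\gamma\in\Gamma$, each distinct function being counted once. This is an additive Cousin problem for $\cL_2$ on the complement $\cA^\circ$ of the zero-dimensional cusps, once we check that it has local solutions at the boundary curves. By \eqref{eq:bounds}, the only functions $\lambda_\gamma$ that vanish near a point of the standard curve are those independent of $w$. They have the form $\pm(z-z_j)$ with $z_j\in\QQ\tau+\QQ$, and the $z_j$ fall into finitely many classes modulo $\ZZ\tau+\ZZ$. The sum of $\wp(\tau,z-z_j)$ over these classes, averaged over the stabilizer of the point, is a local solution. The other curves are treated in the same way after a rational change of coordinates.

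By Lemma \ref{lem:crit}, the sheaf $\cL_2$ has depth three and $H^1(\cA,\cL_2)=0$. Scheja's extension theorem \cite{Sch} gives $H^1(\cA^\circ,\cL_2)=0$ in the analytic topology. So there is a meromorphic modular form $F$ of weight two for $\Gamma$ with exactly these principal parts.

On the connected region where $\det Y$ is large, \eqref{eq:bounds} shows that the poles of $F$ lie over the walls $\tr(TY)=0$ belonging to the $\lambda_\gamma$ with $a=0$. For $Y$ off the walls, let $c(F)$ be the mean value of $F$ with respect to $\re Z$. It is locally constant in $Y$. Over a general point of a wall, $F$ differs by a holomorphic function from the periodic sum $\sum_b(\tr(TZ)+b)^{-2}$. This sum has mean zero on both sides, because $\int_\RR(x+iy)^{-2}dx=0$ for $y\ne0$. Thus $c(F)$ is independent of $Y$. It follows that $F_Q=F\circ\mu_Q$ satisfies $c(F_Q)=c(F)$ for every $Q\in\Ex(N)$.

Let $z-z_1,\dots,z-z_{n_Q}$ represent the functions $\lambda_{\gamma\mu_Q}$, $\gamma\in\Gamma$, that are independent of $w$, up to sign and translation by $\ZZ\tau+\ZZ$. For large $\im w$, the mean of $F_Q$ with respect to $\re w$ is an elliptic function of $z$ with known principal parts. It equals
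$$\sum_{j=1}^{n_Q}\wp(\tau,z-z_j)+h(\tau),$$
where $h$ is holomorphic on $\HH$ and has weight two for $\SL_2(\ZZ)$. The differential $h\,d\tau$ descends to the affine $j$-line and is exact there, so $h$ has mean zero. Each $\wp$-function has mean $-\pi^2/3$. Therefore $c(F)=-\pi^2n_Q/3$ for every $Q$. Since $n_1>0$, all $n_Q$ are positive.

Finally, $\lambda_\gamma$ is independent of $w$ exactly when the transvections along $\gamma e_2$ preserve the splitting $V=(\QQ e_1+\QQ f_1)\oplus(\QQ e_2+\QQ f_2)$. This means that $\gamma e_2$ lies in one of the summands, so its line has divisor $1$ or $N$. For $\gamma\in\Gamma$, the line of $\gamma\mu_Qe_2$ has divisor $Q'*Q*N$ with $Q'\in W$. Hence $n_Q>0$ implies that $Q$ lies in the group generated by $W$ and $N$.
\end{proof}

\section{Automorphic forms of small weight}\label{sec:small}

In weight three we need the following consequence of Skoruppa's theorem that $J_{1,m}=0$ for all $m$ \cite[Theorem 5.7]{EZ}. This use of Skoruppa's theorem is due to Ibukiyama \cite{Ib07}.

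\begin{lemma}\label{lem:twoforms}
Every $K(N)$-invariant holomorphic $2$-form $\Omega$ on $\HH_2$ is zero.
\end{lemma}

\begin{proof}
Write $\Omega\wedge d\tau=f\,d\tau\wedge dz\wedge dw$. Then $f$ transforms with weight one under the Jacobi group in $K(N)$. By the Koecher principle its Fourier--Jacobi coefficients lie in the spaces $J_{1,Nm}$, so $f=0$. Applying the stabilizer of $P_0$ gives $\Omega\wedge d(\tau+2Nbz+N^2b^2w)=0$ for all $b\in\ZZ$. These $1$-forms span the cotangent space, so $\Omega=0$.
\end{proof}

Let $\Pi$ be an irreducible representation in the discrete automorphic spectrum of $\mathrm{PGSp}_4$ over $\QQ$. We say that $\Pi$ \emph{has level $\Gamma$} if it contains a nonzero vector fixed by the local paramodular groups of level $N$ and, for each $Q\in W$, by the product of the local Atkin--Lehner elements at the primes dividing $Q$. Infinitesimal characters are normalized so that weight $k$ corresponds to $(k-1,k-2)$. The next lemma adapts Harris' treatment of interior coherent cohomology \cite{Ha}.

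\begin{lemma}\label{lem:harmonic}
Suppose that {\rm(B)} holds and that $H^1(k)\ne0$ for $k=1$ or $k=2$. Then there is a discrete automorphic representation of level $\Gamma$ with infinitesimal character $(1,0)$.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, a nonzero class in $H^1(k)$ remains nonzero in $H^1(\tX,\cL^k)$. We claim that it is represented by a smooth $(0,1)$-form $\alpha$ on $\tX$ that is square-integrable for the invariant metrics. These metrics have logarithmic singularities along $D$ \cite{Mu}, so every smooth $(0,q)$-form on $\tX$ with values in some $\cL^j(-D)$ is square-integrable.

For $k=2$, Proposition \ref{prop:boundary} shows that the class comes from $H^1(\tX,\cL^2(-D))$, which proves the claim. For $k=1$, take a \v Cech cocycle $(g_{ij})$ on a finite affine cover of $X$. Choose a subordinate partition of unity $(\chi_i)$ by restrictions of smooth functions on an ambient projective space, and put
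$$\alpha=\sum_{i,j}\chi_i\,g_{ij}\,\bar\partial\chi_j.$$
The quotient $\Gamma'\backslash\HH_2$ is hyperbolically embedded in $X$ \cite{Bo}. So the Fubini--Study metric is bounded by a multiple of the invariant metric, and the forms $\bar\partial\chi_j$ are bounded. A power of $\cL$ is generated by modular forms, which are bounded on Siegel sets. Hence $|\alpha|^2=O(\det Y)$ on a Siegel set at each cusp. The invariant measure has density $(\det Y)^{-3}$, and $(\det Y)^{-2}$ is integrable over a Siegel set. This proves the claim for $k=1$.

By averaging, we may assume that $\alpha$ is $\Gamma$-invariant. Serre duality on $\tX$ gives a smooth $\bar\partial$-closed $(0,2)$-form $\beta$ with values in $\cL^{3-k}(-D)$ such that $\int\alpha\wedge\beta\ne0$. It is square-integrable. Suppose that the harmonic projection of $\alpha$ were zero. As the invariant metric is complete, $\alpha$ would be an $L^2$-limit of forms $\bar\partial\varphi_n$ with $\varphi_n$ compactly supported in $\Gamma'\backslash\HH_2$. Stokes' theorem would then give $\int\alpha\wedge\beta=0$.

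So there is a nonzero $\Gamma$-invariant square-integrable harmonic form with values in $\cL^k$. By \cite{BG} it lies in the discrete spectrum. The representations that contribute to it have nonzero $\bar\partial$-cohomology in weight $k$, so they have infinitesimal character $(k-1,k-2)$ by the Casselman--Osborne theorem (see \cite{Ha}). Finally, $(0,-1)$ is Weyl-conjugate to $(1,0)$.
\end{proof}

The groups $\Gamma_0(N)+W$ of genus zero are known \cite{CN,Fe}. All of them have $N\le119$, and those with $N>60$ have squarefree level except for $\Gamma_0(92)+\Ex(92)$. The space $S_2(K(N))$ consists of Gritsenko lifts for $N\le60$ \cite{BPY} and for squarefree $N<249$ \cite{PSY,PY15}. We treat the remaining level by Siegel's maximum principle (cf. \cite{PY00}).

\begin{lemma}\label{lem:92}
$S_2(K^*(92))=0$.
\end{lemma}

\begin{proof}
Let $G\ne0$ be a cusp form of weight $k$ for an arithmetic group. For $0\ne v\in V$, choose $g\in\Sp_4(\QQ)$ with $ge_2=v$, and let $\ord_vG$ be the least $m$ such that $e^{2\pi imw}$ occurs in $G|_kg$. Then $\ord_{sv}G=s^2\ord_vG$.

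Let $(\det Y)^{k/2}|G|$ be maximal at $Z_0=h(iI_2)$, with $h\in\Sp_4(\RR)$, and put $\|v\|=|h^{-1}v|$. We claim that
$$\ord_vG\le\frac k{4\pi}\|v\|^2.$$
We may assume that $v=e_2$. Lowering $\im w$ by $\varepsilon$ then multiplies $\det Y_0$ by $1-\varepsilon\|v\|^2$. For $m=\ord_vG$, the maximum principle for $e^{-2\pi imw}G$ in the variable $w$ gives $1\le e^{-2\pi m\varepsilon}(1-\varepsilon\|v\|^2)^{-k/2}$. Letting $\varepsilon\to0$ proves the claim. Hermite's constant in dimension four is $\sqrt2$, so every lattice in $V$ of Pfaffian $n$ contains a primitive vector $v$ with
\begin{equation}\label{eq:siegel}
\ord_vG\le\frac{k\sqrt{2n}}{4\pi}.
\end{equation}

Now suppose that $0\ne F\in S_2(K^*(92))$. The space $J_{2,92}$ is one-dimensional \cite{EZ,SZ}. Writing $\vartheta_a=\vartheta(\tau,az)$ for the odd Jacobi theta function, it is spanned by the theta block \cite{GSZ}
$$\eta^{-6}\vartheta_1\vartheta_2^2\vartheta_3^2\vartheta_4^2\vartheta_5\vartheta_6\vartheta_8=(\zeta^{19}+\cdots)q+(-\zeta^{27}+\cdots)q^2+O(q^3).$$
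The binary forms $[1,19,92]$ and $[2,27,92]$ have discriminant $-7$. As the class number is one, they are equivalent under $\Delta^+_{P_0}$ \cite[\S I.1]{GKZ}, so the corresponding Fourier coefficients of $F$ agree. Therefore the first Fourier--Jacobi coefficient of $F$ is zero. If $v\in\Lambda$ is primitive of divisor $d$, then $\ord_vF$ is a positive multiple of $d$. By Atkin--Lehner invariance it is at least $2d$ whenever $d\in\Ex(92)$.

Write $\Lambda=\Lambda_1\oplus\Lambda_2$ with $\Lambda_1=\ZZ e_1+\ZZ f_1$ and $\Lambda_2=\ZZ e_2+92\ZZ f_2$. The lattice $\Lambda'=\Lambda+46\Lambda^*=\Lambda_1\oplus\frac12\Lambda_2$ has Pfaffian $23$ and is preserved by $K(92)$. Let $v=a+b/2$ be primitive in $\Lambda'$, with $a\in\Lambda_1$ and $b\in\Lambda_2$. The $15$ nonzero classes of $\Lambda'/2\Lambda'$ are of three kinds.
\begin{itemize}
\item In $3$ classes, $b\in2\Lambda_2$. Then $v\in\Lambda$ has divisor $1$ or $23$, and $\ord_vF\ge2$.
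\item In $3$ classes, $a\in2\Lambda_1$. Then $2v$ has divisor $4$ or $92$, and $\ord_vF\ge2$.
\item In the other $9$ classes, $2v$ has divisor $2$ or $46$, and $\ord_vF\ge1/2$.
\end{itemize}
The group $\Sp(\Lambda')$ permutes these classes transitively. Let $G$ be the product of the forms $F|_2\gamma$ over the $I$ cosets in $K(92)\backslash\Sp(\Lambda')$. It has weight $2I$, and
$$\ord_vG\ge\frac{6\cdot2+9\cdot\frac12}{15}\,I=1.1\,I$$
for every primitive $v\in\Lambda'$. This contradicts \eqref{eq:siegel}, since $\sqrt{46}/(2\pi)<1.08$.
\end{proof}

\begin{proposition}\label{prop:none}
If {\rm(A)} holds, then no discrete automorphic representation $\Pi$ of level $\Gamma$ has infinitesimal character $(1,0)$.
\end{proposition}

\begin{proof}
In the standard representation of the dual group $\Sp_4(\CC)$, this infinitesimal character has eigenvalues $\frac12,\frac12,-\frac12,-\frac12$. By Arthur's classification \cite{Ar}, $\Pi$ belongs to a packet of one of six types. We use the description of these in \cite{S18,S20}, and the fact that the minimal paramodular level and its Atkin--Lehner eigenvalue are given by the local $\varepsilon$-factor \cite[\S7.5]{RS}. Note that a cuspidal representation of $\mathrm{PGL}_2$ with infinitesimal character $\pm\frac12$ comes from a holomorphic newform of weight two.

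\smallskip

(i) One-dimensional representations have infinitesimal character $(2,1)$. Packets of Soudry type and of Howe--Piatetski-Shapiro type have no member that is paramodular at every prime \cite[\S5]{S20}.

\smallskip

(ii) Suppose that $\Pi$ has Yoshida type. Its parameter is given by two newforms of weight two and levels $M_1,M_2\ge11$. Only the generic members of the local packets are paramodular \cite[\S1]{S18}, so the minimal level of $\Pi$ is $M_1M_2\ge121$. This contradicts $N\le119$.

\smallskip

(iii) Suppose that $\Pi$ has Saito--Kurokawa type. Its parameter is given by a quadratic character and a newform $h$ of weight two and level $M$. By \cite[\S5]{S20}, the character is trivial and each $\Pi_p$ is the base point of its packet. So $\Pi_p$ has the same conductor and root number as $h$ at $p$, and $M\mid N$. For $p\nmid N/M$ the fixed vectors of level $N$ in $\Pi_p$ form a line, on which the Atkin--Lehner element acts by the eigenvalue of $h$. Thus $h$ is fixed by $w_Q$ for every $Q\in W$ coprime to $N/M$. Lemma \ref{lem:old} contradicts (A).

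\smallskip

(iv) Suppose that $\Pi$ has general type. Its parameter is a unitary cuspidal representation of $\GL_4$. The Jacquet--Shalika bound excludes characters of exponent $\pm\frac12$ from the archimedean parameter, so this is the sum of two copies of the parameter of the discrete series of weight two. The archimedean packet therefore contains the holomorphic limit of discrete series of scalar weight two \cite{S17}. Every member of a global packet of general type is cuspidal automorphic. Replacing $\Pi_\infty$ by the holomorphic member produces a nonzero form in $S_2(\Gamma)$ of general type. Gritsenko lifts have Saito--Kurokawa type, so this contradicts \cite{BPY,PSY,PY15} or Lemma \ref{lem:92}.
\end{proof}

\begin{remark}
For prime level the computer calculations in (iv) can be avoided. If $\Gamma_0(p)+\Ex(p)$ has genus zero then $p\le71$ and $J_{2,p}=0$ \cite{SZ}. A nonzero $F\in S_2(K(p))$ would have $\ord_vF\ge2$ for all primitive $v\in\Lambda$. This contradicts \eqref{eq:siegel}, because $\sqrt{142}/(2\pi)<2$.
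\end{remark}

\section{The classification}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Suppose that $M_*(\Gamma)$ is Cohen--Macaulay. Then so is $\cA$ by Lemma \ref{lem:crit}. Condition (A) follows from Theorem \ref{th:main2}, and (B) from Proposition \ref{prop:B}.

Conversely, suppose that (A) and (B) hold. By \eqref{eq:neg} and Lemma \ref{lem:crit}, the ring is Gorenstein once we know that $H^1(k)=0$ for all $k$.

\smallskip

(i) For $k<0$ this is part of Proposition \ref{prop:local}.

\smallskip

(ii) The space $H^1(0)$ injects into $H^1(\tX,\cO)$. This vanishes because $\pi_1(\tX)$ is a quotient of $\Gamma'$, whose abelianization is finite.

\smallskip

(iii) For $k=1,2$ we combine Lemma \ref{lem:harmonic} and Proposition \ref{prop:none}.

\smallskip

(iv) Let $k\ge3$, and let $\cI=\varrho_*\cO(-D)$ be the ideal sheaf of $\partial X$. By Proposition \ref{prop:boundary}, $H^1(k)$ is a quotient of $H^1(X,\cI\otimes\cL^k)^\Gamma$, which injects into $H^1(\tX,K_{\tX}\otimes\cL^{k-3})^\Gamma$. For $k\ge4$ the last space vanishes by the Kawamata--Viehweg theorem. For $k=3$, Serre duality and Hodge symmetry show that it has the same dimension as $H^0(\tX,\Omega^2)^\Gamma$, which is zero by Lemma \ref{lem:twoforms}.

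\smallskip

It remains to count. There are $123$ groups $\Gamma_0(N)+W$ of genus zero \cite{CN,Fe}. Condition (B) holds when $W=\Ex(N)$, and when $W$ has index two and does not contain $N$. The first case gives the $65$ levels
\begin{gather*}
1\le N\le36,\quad38,\ 39,\ 41,\ 42,\ 44,\ 45,\ 46,\ 47,\ 49,\ 50,\ 51,\ 54,\ 55,\ 56,\\
59,\ 60,\ 62,\ 66,\ 69,\ 70,\ 71,\ 78,\ 87,\ 92,\ 94,\ 95,\ 105,\ 110,\ 119.
\end{gather*}
The second case gives $W=\{1\}$ for the ten levels $N=2,3,4,5,7,8,9,13,16,25$, and the following $24$ pairs, where the nontrivial elements of $W$ follow the plus sign:
$$\begin{array}{llllll}
6+2,&6+3,&10+2,&10+5,&12+3,&12+4,\\
14+7,&15+5,&18+2,&18+9,&20+4,&21+3,\\
22+11,&24+8,&28+7,&33+11,&36+4,&46+23,
\end{array}$$
$$\begin{array}{lll}
30+\{3,5,15\},&30+\{6,10,15\},&42+\{6,14,21\},\\
60+\{12,15,20\},&70+\{10,14,35\},&78+\{6,26,39\}.
\end{array}$$
The total is $99$.
\end{proof}

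For $W=\{1\}$ and $W=\{1,N\}$, condition (B) says that $N$ has at most one prime factor. Corollary \ref{cor:main} can now be read off from the lists. The primes in the first list are the prime divisors of the order of the Monster, as observed by Ogg \cite{Ogg}.

Since the canonical module is $M_*(\Gamma)(3)$, we also obtain a symmetry among the weights of module generators.

\begin{corollary}
Let $\Gamma$ be one of the $99$ groups, and let $F_1,\dots,F_4\in M_*(\Gamma)$ be forms of positive weights $k_1,\dots,k_4$ with no common zero on the Satake compactification. Put $\kappa=3+k_1+\dots+k_4$. Then $M_*(\Gamma)$ is a free $\CC[F_1,\dots,F_4]$-module, and the weights of a homogeneous basis are symmetric under $k\mapsto\kappa-k$. In particular, the largest of these weights is $\kappa$ and it occurs once.
\end{corollary}

\begin{proof}
The forms $F_i$ are a system of parameters and hence a regular sequence. The quotient $M_*(\Gamma)/(F_1,\dots,F_4)$ is an Artinian Gorenstein ring with socle in degree $\kappa$.
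\end{proof}

For $N=1$ and the forms of weights $4,6,10,12$, the basis consists of $1$ and Igusa's cusp form of weight $\kappa=35$.

\end{document}
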